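\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Gor}{\mathbf{Gor}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Poin}{\text{\bf Poincar\'e}}

\begin{document}

\title[Functoriality of the loop homology of Gorenstein spaces]
{Functoriality of the relative loop homology and of the Eilenberg-Moore
spectral sequence on Gorenstein spaces}
\author{Claude}
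\date{Autonomous unpublished manuscript}

\subjclass[2020]{55P50, 55P35, 55T20}
\keywords{String topology, relative loop homology, Gorenstein space, shriek map,
Eilenberg-Moore spectral sequence, local cohomology}

\begin{abstract}
Kuribayashi, Menichi and Naito proved that the relative loop homology algebra and its
Eilenberg-Moore spectral sequence are functorial on simply-connected Poincar\'e duality
spaces over a space. We extend their theorem to all simply-connected Gorenstein spaces,
over any field, and determine exactly which maps can be allowed. When the cohomology
algebras are finitely generated, these are the maps which are finite in cohomology.
In that case we also construct a natural multiplicative spectral sequence from local
cohomology. It detects loop products which vanish in the Eilenberg-Moore spectral sequence.
\end{abstract}

\maketitle

\section{Introduction}

F\'elix and Thomas \cite{FT} defined the loop product for Gorenstein spaces, and
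Kuribayashi, Menichi and Naito \cite{KMN1} showed that it is compatible with the
Eilenberg-Moore spectral sequence (EMSS). In \cite{KMN2} the latter authors proved that the
relative loop homology and the EMSS are functorial, but only under Poincar\'e duality.
The aim of this paper is to settle the question of functoriality for all simply-connected
Gorenstein spaces.

Throughout, coefficients lie in an arbitrary field $\K$, and Poincar\'e duality is
understood over $\K$. Spaces have CW homotopy type and cohomology of finite type.
A \emph{Gorenstein space} of dimension $d$ will mean a simply-connected space $N$ for which
$\Ext^*_{C^*(N)}(\K,C^*(N))$ is one-dimensional and lies in degree $d$. Examples are
simply-connected Poincar\'e duality spaces, classifying spaces of compact connected Lie groups,
and Borel constructions of actions of such groups on simply-connected closed manifolds;
see \cite{FHT, FT}. We fix for each Gorenstein space a generator
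$$
\Delta^!\in \Ext^d_{C^*(N\times N)}(C^*(N),C^*(N\times N))\cong\K,
$$
see \cite[Theorem 12]{FT}, taking the identity when $N$ is a point.

For a map $\alpha:N\to M$ to a simply-connected space, put
$$
L_NM=\{(x,\gamma)\in N\times M^I \mid \gamma(0)=\gamma(1)=\alpha(x)\},\qquad
\bH_*(L_NM)=H_{*+d}(L_NM).
$$
The class $\Delta^!$ and the concatenation of loops define the loop product on $\bH_*(L_NM)$.
If $N$ is a point, this is the Pontrjagin product on $H_*(\Omega M)$. If $M$ is a point, it is the
intersection product on $\bH_*(N)=H_{*+d}(N)$. By \cite[Theorem 2.11]{KMN1}, the EMSS
$\{\bE_r^{*,*},d_r\}$ converges to $\bH_{-*}(L_NM)$ multiplicatively, and
$$
\bE_2^{*,*}\cong HH^{*,*}(H^*(M);\bH_{-*}(N))
$$
with the cup product induced by the intersection product. We write $\{F^p\}$ for the
associated filtration of the loop homology.

Let $\Poin_M$ consist of the simply-connected based Poincar\'e duality spaces over $M$, with all based
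maps over $M$, and let $\Top_1^N$ consist of the simply-connected spaces under $N$.
We write $\Alg_R$ and $\Alg^R$ for the categories of associative graded algebras,
not necessarily unital, over $R$ and under $R$. Here is the result that we extend.

\begin{thm}[{\cite[Theorem 1.2]{KMN2}}]\label{thm:KMN}
The relative loop homology is a functor $\Poin_M^{op}\to\Alg_{H_*(\Omega M)}$ and, for a
simply-connected Poincar\'e duality space $N$, a functor $\Top_1^N\to\Alg^{\bH_*(N)}$.
The algebras and their morphisms are unital. If $M$ satisfies Poincar\'e duality, the first functor
takes values under $\bH_*(LM)$. The multiplicative EMSS is natural in both variables.
\end{thm}

One cannot simply replace Poincar\'e duality by the Gorenstein condition here.
Indeed, map $*\to BS^1\to *$ trivially to $M$. A functor would make $H_0(\Omega M)=\K$ a retract
of $\bH_0(L_{BS^1}M)$, and this group is zero because $BS^1$ has dimension $-1$.
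So the morphisms must be restricted.

We call a $C^*(N)$-module \emph{torsion} if it belongs to the localizing subcategory of the derived
category $\D(C^*(N))$ generated by $\K$. A map $f:N_1\to N_2$ of simply-connected spaces,
with homotopy fibre $F_f$, is called \emph{proper} if $C^*(F_f)$ is a torsion $C^*(N_1)$-module.
Let $\Gor_M$ be the category of based Gorenstein spaces over $M$ and based proper maps over $M$.
Every map out of a Poincar\'e duality space is proper, so $\Poin_M$ is a full subcategory of $\Gor_M$.
Our main theorem says that $\Gor_M$ is the right category.

\begin{thm}\label{thm:main}
{\em (1)} Let $N$ be a Gorenstein space over a simply-connected space $M$. The algebra $\bH_*(L_NM)$
is associative, and it has a unit if and only if $N$ is a Poincar\'e duality space. There are functors
$$
\bH_*(L_?M):\Gor_M^{op}\to\Alg_{H_*(\Omega M)}
\quad\text{and}\quad
\bH_*(L_N?):\Top_1^N\to\Alg^{\bH_*(N)}
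$$
which extend those of Theorem \ref{thm:KMN}, and the maps induced in the two variables commute.
If $M$ is Gorenstein, then on the objects with proper structure map the first functor takes
values under $\bH_*(LM)$, and every map over $M$ between such objects is proper.

{\em (2)} Each morphism of $\Gor_M$ or $\Top_1^N$ induces, functorially, a multiplicative morphism
of the EMSS. On the $E_\infty$-terms it is the associated graded of the map in {\em (1)}.

{\em (3)} Each based Gorenstein space $N$ lies in a simply-connected space $M$ with the following
property. For a based map $f:N'\to N$ from a Gorenstein space, there exists a linear map
$\bH_*(L_NM)\to\bH_*(L_{N'}M)$ over $H_*(\Omega M)$ if and only if $f$ is proper.
\end{thm}

By (3), no further map can be admitted in (1) if the statement is to hold for all $M$.
This remains so even if multiplicativity and naturality are given up.

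The next theorem shows how to recognize proper maps. Put $\Gamma_N=\Sigma^{-d}C_*(N)$.
The dual of $\Delta^!$ gives the intersection product
$\mu:\Gamma_N\otimes_{C^*(N)}\Gamma_N\to\Gamma_N$ in the derived category.

\begin{thm}\label{thm:proper}
For a map $f:N_1\to N_2$ of Gorenstein spaces of dimensions $d_1$ and $d_2$, the following
conditions are equivalent.
\begin{itemize}
\item[(a)] The map $f$ is proper.
\item[(b)] $\Ext^*_{C^*(N_2)}(C^*(N_1),C^*(N_2))\cong H^{*+d_1-d_2}(N_1)$.
\item[(c)] $\Ext^i_{C^*(N_2)}(C^*(N_1),C^*(N_2))=0$ for $i\ll0$.
\item[(d)] Some non-zero morphism $\Gamma_{N_2}\to\Gamma_{N_1}$ in $\D(C^*(N_2))$ preserves the
intersection products.
\end{itemize}
The morphism in {\em (d)} is unique. If the algebras $H^*(N_1)$ and $H^*(N_2)$ are finitely generated,
these conditions are also equivalent to the following one.
\begin{itemize}
\item[(e)] $H^*(N_1)$ is a finitely generated $H^*(N_2)$-module.
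\end{itemize}
\end{thm}

The product in the EMSS is zero whenever $H^*(N)$ contains a homogeneous non-zero-divisor of positive degree;
see Remark \ref{rem:zero} and compare \cite[Corollary 2.9]{KMN1}. We therefore supplement
Theorem \ref{thm:main} (2) with a finer spectral sequence. Let
$\pi:R\Gamma_\m H^*(N)\to H^*(N)$ be the canonical map from the local cohomology complex at the
ideal $\m=H^{>0}(N)$.

\begin{thm}\label{thm:local}
Let $N$ be a Gorenstein space over a simply-connected space $M$, and suppose that the algebra $H^*(N)$ is
finitely generated.

{\em (1)} There is a right half-plane spectral sequence $\{\tE_r^{*,*},d_r\}$ converging strongly to
$\bH_{-*}(L_NM)$ as an algebra, with
$$
\tE_2^{*,*}\cong HH^{*,*}(H^*(M);R\Gamma_\m H^*(N)),\qquad a\cdot b=\pi_*(a)\cup b .
$$
As a multiplicative spectral sequence, it is natural in $M$ and for proper maps between such spaces $N$.
It is the EMSS when $N$ is a Poincar\'e duality space.

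{\em (2)} If $H^*(N)$ is Cohen-Macaulay of Krull dimension $c$, then there is an additive isomorphism of spectral
sequences $\tE_r^{p,q}\cong\bE_r^{p-c,q+c}$, and $F^p\cdot F^{p'}\subset F^{p+p'+c}$.
\end{thm}

We now indicate what was known before. For closed oriented manifolds, the functoriality of the relative loop homology
goes back to Gruher and Salvatore \cite{GS}. In characteristic zero, the associativity of the loop product of a
Gorenstein space is due to Naito \cite{Naito}; see also Wakatsuki \cite{Wakatsuki}.
F\'elix and Thomas \cite[Theorems 1 and 12]{FT} treated shriek maps for maps of Poincar\'e duality spaces and for
diagonals. Formulas like (b) were proved by Wakatsuki \cite{Wakatsuki} for certain retractions of commutative models, and by
Barthel, Castellana, Heard and Valenzuela \cite[Proposition 2.23]{BCHV} for certain finite morphisms of ring spectra.
Lahtinen \cite{Lahtinen} constructs twisted umkehr maps between spaces which have dualizable fibres over a common base.
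These results give sufficient conditions for a wrong way map to exist, whereas properness is necessary as well as sufficient in our setting.

Our method is to regard $\Gamma_N$ as the torsion part of $C^*(N)$. This idea is the Gorenstein duality of Dwyer,
Greenlees and Iyengar \cite{DGI}; we prove the form that we need without a proxy-smallness hypothesis.
The filtration by local cohomology is modelled on Greenlees \cite{Greenlees}.

Section 2 studies proper maps and proves Theorem \ref{thm:proper}. In Section 3 we express the loop product as a cup
product and deduce the first two parts of Theorem \ref{thm:main}. The third part is proved in Section 4, and
Theorem \ref{thm:local} in Section 5. Section 6 treats classifying spaces, Borel constructions and
$\mathbb{C}P^\infty\vee\mathbb{C}P^\infty$.

\section{Shriek maps between Gorenstein spaces}

In this section we construct the wrong way maps at the level of modules.

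Let $N$ be simply-connected. We regard $A=C^*(N)$ as an $E_\infty$-algebra. Its modules form a stable symmetric
monoidal $\infty$-category, whose homotopy category $\D(A)$ is the usual derived category of the singular cochain
algebra; see \cite[Sections 4.3.3, 4.5 and 7.1.4]{Lurie}. All tensor products are derived, and degrees are cohomological.
We write $[P,Q]$ for $\Ext^0_A(P,Q)$ and $P^\vee$ for the $\K$-linear dual of $P$. There is a natural isomorphism
\begin{equation}\label{eq:dual}
\Ext^i_A(P,Q^\vee)\cong H^{-i}(P\otimes_AQ)^\vee ,
\end{equation}
and $P\cong P^{\vee\vee}$ if $H^*(P)$ is of finite type. In particular $C_*(N)\cong A^\vee$.

For $f:N_1\to N_2$ we put $A_i=C^*(N_i)$. Restriction along $f^*:A_2\to A_1$ is omitted from the notation.
Its left adjoint $A_1\otimes_{A_2}-$ is symmetric monoidal. The Eilenberg-Moore theorem gives
$A_1\otimes_{A_2}\K\cong C^*(F_f)$. Recall also that a localizing subcategory is closed under retracts and sequential
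homotopy colimits.

\begin{lem}\label{lem:cells}
{\em (i)} If $P$ is torsion, then so is $P\otimes_AQ$ for every $Q$.

{\em (ii)} Suppose that $H^i(P)=0$ for $i>t$. Then $P$ is the homotopy colimit of a sequence
$0\cong P_{t+1}\to P_t\to P_{t-1}\to\cdots$ in which the cone of $P_{s+1}\to P_s$ is a direct sum of copies of
$\Sigma^{-s}\K$. In particular, $P$ is torsion.
\end{lem}

\begin{proof}
The module $\K\otimes_AQ$ is restricted from $\D(\K)$, so it is a sum of shifts of $\K$. This gives (i).

For (ii), replace $A$ by the quasi-isomorphic differential graded subalgebra $\K\oplus U\oplus A^{\geq3}$, where $U$ is a
complement of the coboundaries in $A^2$. Let $U^s$ be a complement of the coboundaries in $P^s$.
Then $P_s=U^s\oplus P^{>s}$ is a submodule with cohomology $H^{\geq s}(P)$, and the union of these submodules is $P$.
The quotient $P_s/P_{s+1}$ lies in degrees $s$ and $s+1$, so the algebra acts on it through $\K$.
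Its cohomology is $H^s(P)$.
\end{proof}

\begin{lem}\label{lem:permanence}
Let $f:N_1\to N_2$ and $g:N_2\to N_3$ be maps of simply-connected spaces.

{\em (i)} If $f$ and $g$ are proper, then so is $gf$.

{\em (ii)} If $gf$ is proper, then so is $f$.

{\em (iii)} If $H^*(F_f)$ or $H^*(N_1)$ is finite dimensional, then $f$ is proper.
\end{lem}

\begin{proof}
The map $f$ is proper if and only if $A_1\otimes_{A_2}-$ preserves torsion modules, whence (i).
The $A_2$-module $(A_2\otimes_{A_3}\K)\otimes_{A_2}\K$ is a non-zero sum of shifts of $\K$. Therefore a shift of
$A_1\otimes_{A_2}\K$ is a retract of
$$(A_1\otimes_{A_3}\K)\otimes_{A_1}(A_1\otimes_{A_2}\K).$$
If $gf$ is proper, this module is torsion by Lemma \ref{lem:cells} (i), and (ii) follows.
Assertion (iii) follows from Lemma \ref{lem:cells}; in the second case $A_1$ is torsion, and hence so is every $A_1$-module.
\end{proof}

Now let $N$ be Gorenstein of dimension $d$. The module $\Gamma=\Gamma_N=\Sigma^{-d}A^\vee$ has cohomology
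$H^i(\Gamma)=H_{d-i}(N)$. It is torsion by Lemma \ref{lem:cells}.

\begin{lem}\label{lem:nu}
The vector space $[\Gamma,A]$ is one-dimensional. A non-zero element $\nu$ of it has the following properties.

{\em (i)} The map $\nu_*:\Ext^*_A(P,\Gamma)\to\Ext^*_A(P,A)$ is bijective if $P$ is torsion.

{\em (ii)} The morphism $\nu\otimes1:\Gamma\otimes_AP\to P$ is an isomorphism if $P$ is torsion.

{\em (iii)} The map $\nu^*:H^*(Q)=\Ext_A^*(A,Q)\to\Ext^*_A(\Gamma,Q)$ is bijective if $H^*(Q)$ is of finite type and bounded below.
\end{lem}

\begin{proof}
Let $\iota:\Sigma^{-d}\K\to\Gamma$ be the shifted dual of the augmentation, and let $Z$ be its cone.
Since $N$ is simply-connected, $H^i(Z)=0$ for $i>d-2$. For $s\leq d-2$ and $i\leq1$ we have
$\Ext_A^i(\Sigma^{-s}\K,A)=\Ext_A^{i+s}(\K,A)=0$. Lemma \ref{lem:cells} (ii) and the Milnor exact sequence then show that
$\Ext_A^i(Z,A)=0$ for $i\leq1$. Hence
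$$\iota^*:[\Gamma,A]\longrightarrow[\Sigma^{-d}\K,A]\cong\K$$
is bijective. By \eqref{eq:dual}, $\Ext_A^*(\K,\Gamma)$ is one-dimensional, spanned by $\iota$.
As $\nu\iota\neq0$, assertion (i) holds for $P=\K$, and so for all torsion modules.

The dual $\nu^\vee:A^\vee\to\Gamma^\vee\cong\Sigma^dA$ is non-zero by biduality. It is therefore a non-zero multiple of
$\Sigma^d\nu$, and $\Ext_A^*(\K,\nu^\vee)$ is bijective by (i). By \eqref{eq:dual} this says that $\nu\otimes_A\K$ is an
isomorphism, which implies (ii).

In (iii) we have $Q\cong(Q^\vee)^\vee$, and $Q^\vee$ is torsion. Thus (iii) follows from (ii) and \eqref{eq:dual}.
\end{proof}

We use the intersection product to normalize $\nu$. The shifted dual of $\Delta^!$ is a non-zero morphism
$\Gamma\otimes\Gamma\to\Gamma$ of modules over $A\otimes A\simeq C^*(N\times N)$. Its adjoint is the non-zero morphism
$\mu:\Gamma\otimes_A\Gamma\to\Gamma$. The products in \cite{KMN1, KMN2} carry a sign $(-1)^{d(|a|+d)}$.
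The factor $(-1)^{d|a|}$ is the Koszul sign of
$\Sigma^{-d}U\otimes\Sigma^{-d}V\cong\Sigma^{-2d}(U\otimes V)$, and we include the remaining constant sign in $\mu$.
By Lemma \ref{lem:nu},
$$[\Gamma\otimes_A\Gamma,\Gamma]\cong[\Gamma,\Gamma]\cong[\Gamma,A]\cong\K .$$
So there is exactly one $\nu$ such that
\begin{equation}\label{eq:mu}
\mu=\nu\otimes1 .
\end{equation}
From now on $\nu$ denotes this morphism. Observe that $\mu$ is an isomorphism.
We write $\Gamma_i$, $\nu_i$ and $\mu_i$ for the objects attached to $N_i$.

\begin{prop}\label{prop:sharp}
A map $f:N_1\to N_2$ of Gorenstein spaces is proper if and only if there is a morphism $f^\sharp$ in $\D(A_2)$ which makes the square
$$
\xymatrix@C30pt@R16pt{
\Gamma_2\ar[r]^{f^\sharp}\ar[d]_{\nu_2}&\Gamma_1\ar[d]^{\nu_1}\\
A_2\ar[r]_{f^*}&A_1}
$$
commutative. In that case $f^\sharp$ is unique, and $\Ext^*_{A_2}(\Gamma_2,\Gamma_1)\cong H^*(N_1)$.
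In particular, $id^\sharp=id$ and $(gf)^\sharp=f^\sharp g^\sharp$ for proper maps $f$ and $g$.
\end{prop}

\begin{proof}
Put $G=A_1\otimes_{A_2}\Gamma_2$. If $f$ is proper, then $G$ is a torsion $A_1$-module. Adjunction and
Lemma \ref{lem:nu} (i) show that $\nu_1$ induces an isomorphism
$$
\Ext^*_{A_2}(\Gamma_2,\Gamma_1)=\Ext^*_{A_1}(G,\Gamma_1)\cong\Ext^*_{A_1}(G,A_1)=\Ext^*_{A_2}(\Gamma_2,A_1).
$$
This proves the existence and the uniqueness of $f^\sharp$. The last term is $H^*(N_1)$ by Lemma \ref{lem:nu} (iii).

For the converse, apply $A_1\otimes_{A_2}-$ to the isomorphism $\Gamma_2\otimes_{A_2}\K\cong\K$. We see that, for any $f$,
the morphism $1\otimes\nu_2:G\to A_1$ induces an isomorphism
\begin{equation}\label{eq:G}
G\otimes_{A_1}C^*(F_f)\stackrel{\cong}{\longrightarrow}C^*(F_f).
\end{equation}
If $f^\sharp$ exists, then $G\to A_1$ factors through $\Gamma_1$ in $\D(A_1)$. Hence $C^*(F_f)$ is a retract of the torsion
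module $\Gamma_1\otimes_{A_1}C^*(F_f)$.
\end{proof}

Suppose next that the algebra $H=H^*(N)$ is finitely generated. We call a sequence $z=(z_1,\dots,z_n)$ of classes of positive even
degree \emph{admissible} if $H/(z)$ is finite dimensional. For example, the squares of a set of generators form such a sequence.
Then $H$ is a finite module over the polynomial ring $\K[z]$.

Let $A[z_i^{-1}]$ be the telescope of the multiplication by $z_i$. The tensor product over $A$ of the arrows $A\to A[z_i^{-1}]$ is a cube
$\check C(z;A)$ of $A$-modules, indexed by the subsets of $\{1,\dots,n\}$. We denote its total fibre by $T(z;A)$ and the projection to the
initial vertex by $\pi:T(z;A)\to A$. The cohomology groups of the vertices form the \v Cech complex
$$
\check C(z;H)=\Big(H\to\bigoplus_iH[z_i^{-1}]\to\cdots\to H[(z_1\cdots z_n)^{-1}]\Big),
$$
which represents $R\Gamma_\m H$. The cohomology modules of this complex are Artinian graded $\K[z]$-modules, so they are of finite type and
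bounded above; see \cite[Sections 3.5 and 3.6]{BH}.

\begin{lem}\label{lem:Cech}
If $N$ is Gorenstein and $z$ is admissible, then there is an isomorphism $T(z;A)\cong\Gamma$ under which $\pi$ corresponds to $\nu$.
\end{lem}

\begin{proof}
Put $T=T(z;A)$. The finite filtration of $T$ by the cardinality of the vertices gives a spectral sequence from the cohomology of
$\check C(z;H)$ to $H^*(T)$. Thus $H^*(T)$ is bounded above, $T$ is torsion, and $\nu\otimes1:\Gamma\otimes_AT\to T$ is an isomorphism.
On the other hand, $-\otimes_AA[z_i^{-1}]$ annihilates $\K$, and hence every torsion module.
So $1\otimes\pi:\Gamma\otimes_AT\to\Gamma$ is an isomorphism too. The two composites to $A$ are both $\nu\otimes\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proper}]
By \eqref{eq:dual},
$$
\Ext^i_{A_2}(A_1,A_2)\cong H^{-i}(A_1\otimes_{A_2}A_2^\vee)^\vee\cong\Ext^i_{A_2}(A_2^\vee,A_1^\vee)
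=\Ext_{A_2}^{i+d_1-d_2}(\Gamma_2,\Gamma_1).
$$
So (a) implies (b) by Proposition \ref{prop:sharp}, and clearly (b) implies (c). If (c) holds, the first isomorphism shows that
$G=A_1\otimes_{A_2}\Gamma_2$ has cohomology bounded above. Then $G$ is torsion over $A_1$, and \eqref{eq:G} gives (a).

Consider any morphism $\phi:\Gamma_2\to\Gamma_1$ in $\D(A_2)$. By Lemma \ref{lem:nu} (iii), the non-zero element $f^*\nu_2$ spans
$[\Gamma_2,A_1]$. Hence $\nu_1\phi=\lambda f^*\nu_2$ for some $\lambda\in\K$. In view of \eqref{eq:mu}, the composite
$$
\Gamma_2\otimes_{A_2}\Gamma_2\xrightarrow{\phi\otimes\phi}\Gamma_1\otimes_{A_2}\Gamma_1\longrightarrow
\Gamma_1\otimes_{A_1}\Gamma_1\xrightarrow{\mu_1}\Gamma_1
$$
equals $\lambda\,\nu_2\otimes\phi=\lambda\,\phi\mu_2$. Since $\mu_2$ is invertible, $\phi$ is non-zero and multiplicative if and only if
$\lambda=1$. Proposition \ref{prop:sharp} now gives the equivalence of (a) and (d), together with the uniqueness.

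Suppose that both cohomology algebras are finitely generated, and choose an admissible sequence $z$ for $N_2$.
If (e) holds, then $f^*z$ is admissible for $N_1$. By Lemma \ref{lem:Cech}, the natural morphism $T(z;A_2)\to T(f^*z;A_1)$
provides the square of Proposition \ref{prop:sharp}. Thus $f$ is proper.

Conversely, let $f$ be proper. Denote by $Q_j$ the tensor product over $A_2$ of the cones of $z_1,\dots,z_j$, and put
$P_j=A_1\otimes_{A_2}Q_j$. The $\K[z]$-module $H^*(Q_n)$ is finitely generated and each $z_i$ acts nilpotently on it, so it is
finite dimensional. Hence $Q_n$ is torsion, and so is $P_n$. It follows that every class of positive even degree in $H^*(N_1)$ acts locally
nilpotently on $H^*(P_n)$. Being finitely generated over $H^*(N_1)$, the module $H^*(P_n)$ is finite dimensional.
Now $H^*(P_{j-1})$ is bounded below, and $H^*(P_{j-1})/z_jH^*(P_{j-1})$ embeds in $H^*(P_j)$.
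Descending induction and the graded Nakayama lemma show that each $H^*(P_j)$ is finitely generated over $\K[z]$.
The case $j=0$ gives (e).
\end{proof}

\section{Naturality of the EMSS for proper maps}

Let $N$ be a Gorenstein space over a simply-connected space $M$. We put $A=C^*(N)$, $B=C^*(M)$ and $X=C^*(L_NM)$.
Using the $E_\infty$-structure, we identify modules over $B\otimes B\simeq C^*(M\times M)$ with $B$-bimodules.
An $A$-module is regarded as an $A$-bimodule through the multiplication $A\otimes A\to A$, and then as a $B$-bimodule.

The projection $L_NM\to M^I$ induces a morphism of bimodules $\eta:B\simeq C^*(M^I)\to X$, and
$A\otimes_{B\otimes B}B\cong X$ by the Eilenberg-Moore theorem. Thus composition with $\eta$ is an isomorphism
\begin{equation}\label{eq:HH}
\Ext^*_A(X,P)\cong\Ext^*_{B\otimes B}(B,P)=HH^*(B;P)
\end{equation}
for every $A$-module $P$. Together with \eqref{eq:dual}, this yields isomorphisms
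$$
\bH_{-*}(L_NM)\cong\Ext_A^*(X,\Gamma)\cong HH^*(B;\Gamma),
$$
natural in $M$, which we treat as identifications. The action of $A$ on $\Gamma$ gives a cup product
$HH^*(B;A)\otimes HH^*(B;\Gamma)\to HH^*(B;\Gamma)$.

\begin{prop}\label{prop:cup}
The loop product on $HH^*(B;\Gamma)$ is given by $a\cdot b=\nu_*(a)\cup b$.
\end{prop}

\begin{proof}
Write $L=L_NM$, and let $\delta:X\to C^*(L\times_NL)\cong X\otimes_AX$ be induced by concatenation.
The dual loop product is $\delta$ followed by the shriek map of $L\times_NL\to L\times L$, which is
$\Delta^!\otimes_{A\otimes A}(X\otimes X)$; see \cite{FT} and \cite[Section 2]{KMN1}.
By the naturality of \eqref{eq:dual} over $A\otimes A$, the dual of this shriek map is the map
$$
\Ext^*_{A\otimes A}(X\otimes X,A^\vee\otimes A^\vee)\longrightarrow
\Ext^{*+d}_{A\otimes A}(X\otimes X,A^\vee)=\Ext^{*+d}_A(X\otimes_AX,A^\vee)
$$
given by composition with $(\Delta^!)^\vee$. Therefore, for $a,b\in\Ext_A^*(X,\Gamma)$,
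\begin{equation}\label{eq:conv}
a\cdot b=\mu\circ(a\otimes_Ab)\circ\delta .
\end{equation}

Consider the squares
$$
\xymatrix@C22pt@R16pt{
L\times_NL\ar[r]\ar[d]&L\ar[d]&&X\otimes_AX&X\ar[l]_-{\delta}\\
M^I\times_MM^I\ar[r]&M^I,&&B\otimes_BB\ar[u]^{\eta\otimes\eta}&B.\ar[l]_-{\cong}\ar[u]_{\eta}}
$$
The left one is a commutative square of spaces over $M\times M$, with concatenations as horizontal maps.
By the naturality of the Eilenberg-Moore isomorphism, it induces the right one, which is thus a commutative square of bimodules.
Restriction to constant paths shows that the lower arrow on the right is the inverse of the multiplication $B\otimes_BB\to B$.
By \eqref{eq:conv} and \eqref{eq:mu}, $(a\cdot b)\eta$ is therefore the composite
$$
B\cong B\otimes_BB\xrightarrow{\ \nu a\eta\,\otimes\, b\eta\ }A\otimes_B\Gamma\longrightarrow\Gamma .
$$
This is the cup product of $\nu a\eta$ and $b\eta$.
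\end{proof}

\begin{rem}
If $N$ is a Poincar\'e duality space, then $A$ is torsion and $\nu$ is an isomorphism by Lemma \ref{lem:nu} (ii).
Proposition \ref{prop:cup} then gives an isomorphism of algebras $\bH_{-*}(L_NM)\cong HH^*(C^*(M);C^*(N))$.
For a closed manifold $N=M$, such an isomorphism goes back to Cohen and Jones \cite{CJ}; see also \cite{Malm, Moriya}.
The rational counterpart of Proposition \ref{prop:cup} is \cite[Theorem 2.17]{KMN1}.
Ungheretti \cite{Ungheretti} uses the $E_\infty$-structure in a similar way to compare Hochschild chains with cochains on the free loop space.
\end{rem}

The next lemma will produce the spectral sequences of both Theorems \ref{thm:main} and \ref{thm:local}.
Let $P=\{P_S\}$ be a cube of $A$-modules, indexed by the subsets of a finite set which may be empty. Let $T$ be its total fibre.
We denote by $\mathcal H(P)$ the complex of graded modules whose $j$th term is $\bigoplus_{|S|=j}H^*(P_S)$.

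\begin{lem}\label{lem:ss}
Suppose that the cohomology of $\mathcal H(P)$ is of finite type and bounded above.

{\em (i)} There is a right half-plane spectral sequence converging strongly to $HH^*(B;T)$, with a finite filtration in each degree,
whose $E_2$-term is the hypercohomology $HH^{*,*}(H^*(M);\mathcal H(P))$. It is natural in $M$ and in the underlying cube of $B$-bimodules.

{\em (ii)} A morphism $\pi:P_\emptyset\to A$ makes it a spectral sequence of algebras. The product is $\pi_*(a)\cup b$, both on the
$E_2$-term and on the target.
\end{lem}

\begin{proof}
Cubes of bimodules in the $\infty$-categorical sense are modelled by strictly commutative cubes of differential graded bimodules,
with vertexwise quasi-isomorphisms inverted \cite[Proposition 1.3.4.25]{Lurie}. Represent $P$ by a cofibrant strict cube of
$A$-bimodules. Then $T=\bigoplus_S\Sigma^{-|S|}P_S$, and $HH^*(B;T)$ is the cohomology of the Hochschild complex
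\begin{equation}\label{eq:complex}
\prod_{i\geq0}\ \bigoplus_S\ \operatorname{Hom}_\K\big((\Sigma\overline B)^{\otimes i},\Sigma^{-|S|}P_S\big),
\qquad\overline B=B/\K .
\end{equation}
Filter this complex by the condition $i+|S|\geq p$. The filtration is complete and exhaustive.
The differential $d_0$ is the internal one, and $d_1$ is the sum of the Hochschild differential and the differential of $\mathcal H(P)$.
This gives the $E_2$-term. Vertexwise quasi-isomorphisms induce isomorphisms from the $E_1$-term on, whence the naturality.

Since $M$ is simply-connected, the cohomology of $(\Sigma\overline B)^{\otimes i}$ is of finite type and lies in degrees $\geq i$.
So the Hochschild complex of $H^*(M)$ with coefficients in a bounded above module of finite type is finite dimensional in each total degree.
By the hypothesis, the same is true of the $E_2$-term. Strong convergence follows from \cite[Theorem 7.1]{Boardman}, and
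the filtration is finite in each degree.

As $P_\emptyset$ is cofibrant, $\pi$ is represented by a strict map of bimodules. Extend it by zero on the other summands of $T$.
The formula $\pi(a)\cup b$ then makes \eqref{eq:complex} a filtered differential graded algebra, possibly without unit. This proves (ii).
\end{proof}

We shall use an elementary observation. A morphism of spectral sequences is determined by its effect on the $E_2$-terms.
If the spectral sequences are multiplicative and the morphism is multiplicative on the $E_2$-terms, then it is multiplicative on all later terms.

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm (1)} and {\rm (2)}]
Since $\nu$ is $A$-linear, Proposition \ref{prop:cup} shows that $(a\cdot b)\cdot c$ and $a\cdot(b\cdot c)$ are both equal to
$\nu_*(a)\cup\nu_*(b)\cup c$.

If $N$ is a Poincar\'e duality space, then $\nu$ is invertible and the algebra is unital. Conversely, suppose that it is unital.
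Its quotient $HH^*(\K;\Gamma)=H^*(\Gamma)\neq0$, given by $M\to*$ and split by the constant loops, then has a unit $e$.
From $\nu(e)b=b$ we get $\nu(e)=1$. Hence $H^*(\Gamma)\to H^*(A)$ is onto, and $H^*(A)$ is bounded above.
So $A$ is torsion and $\nu$ is an isomorphism. This is Poincar\'e duality for $N$.

To a morphism $f:N_1\to N_2$ of $\Gor_M$ we assign $f^\sharp_*=HH^*(B;f^\sharp)$. By Proposition \ref{prop:sharp}, this is functorial and
$$
f^\sharp_*(\nu_{2*}a\cup b)=(f^*\nu_2)_*a\cup f^\sharp_*b=\nu_{1*}f^\sharp_*a\cup f^\sharp_*b .
$$
Thus $f^\sharp_*$ is an algebra map. The base point is an initial object of $\Gor_M$ by Lemma \ref{lem:permanence} (iii), so the functor
takes values over $H_*(\Omega M)$. Between objects which are proper over $M$, all maps over $M$ are proper by
Lemma \ref{lem:permanence} (ii). If $M$ is Gorenstein, it is terminal among these objects, so their loop homology lies under $\bH_*(LM)$.

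To a morphism $g$ of $\Top_1^N$ we assign $H_*(L_Ng)=HH^*(g^*;\Gamma)$. It is multiplicative by Proposition \ref{prop:cup}, and it
commutes with the maps $f_*^\sharp$. The inclusion $s:N\to L_NM$ of the constant loops is natural in $M$ and satisfies
$(s^*\otimes_As^*)\delta=s^*$. By \eqref{eq:conv}, the map $s_*:\bH_*(N)\to\bH_*(L_NM)$ is multiplicative.
This gives the second functor, which is defined as in \cite{KMN2}.

Suppose that $N_1$ and $N_2$ are Poincar\'e duality spaces. The map attached to $f$ in \cite[Section 4]{KMN2} is obtained from a generator of
$\Ext_{A_2}^{d_2-d_1}(A_1,A_2)\cong\K$ by applying $-\otimes_{B\otimes B}B$ and dualizing. Our map arises in the same way from the
generator $(f^\sharp)^\vee$. The two maps are thus proportional. Both preserve the unit, so they are equal. This proves (1).

For (2), apply Lemma \ref{lem:ss} to the cube with the single vertex $\Gamma$ and to $\pi=\nu$. We claim that the result is the EMSS.
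The latter is by definition the shifted dual of the $\Tor$ spectral sequence of $C^*(N)\otimes_{C^*(M\times M)}C^*(M^I)$.
From the $E_2$-term on, a $\Tor$ spectral sequence is independent of the resolution and invariant under quasi-isomorphisms of its three
entries; see \cite{GM}. We may therefore compute it from $A\otimes_{B\otimes B}B$ with the two-sided bar resolution of $B$.
The shifted dual of the resulting filtered complex is \eqref{eq:complex}. By \eqref{eq:mu}, our product on the $E_2$-term is the cup product
induced by the intersection product. So it agrees with the product of \cite[Theorem 2.11]{KMN1} on every term, and the claim follows.

By Lemma \ref{lem:ss} (i), the morphisms $f^\sharp$ and $g^*$ induce, functorially, morphisms of the EMSS which converge to the maps in (1).
On the $E_2$-terms they are $HH(1;H(f^\sharp))$ and $HH(H^*(g);1)$. These are multiplicative by the computation used for (1),
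because $H(\nu_1)H(f^\sharp)=H^*(f)H(\nu_2)$.
\end{proof}

\section{A space which detects proper maps}

In this section we prove Theorem \ref{thm:main} (3). We approximate the Gorenstein space $N$ by closed manifolds, much as
classifying spaces are approximated in \cite{GS}, and attach these manifolds to $N$.

Since $H_*(N)$ is of finite type, a CW model of $N$ contains finite connected subcomplexes $W_1\subset W_2\subset\cdots$ with
$\operatorname{colim}H_*(W_n)\cong H_*(N)$. Indeed, we may take $W_{n+1}$ so large that it carries $H_{\leq n}(N)$ and kills the kernel of
$H_*(W_n)\to H_*(N)$. In $\D(A)$ we then have
\begin{equation}\label{eq:colim}
\Gamma\cong\operatorname{hocolim}_n\Sigma^{-d}C_*(W_n).
\end{equation}
Embed a finite simplicial complex homotopy equivalent to $W_n$ in a Euclidean space of large dimension, and let $Y_n$ be the double of a
regular neighbourhood. This is a closed oriented manifold which has $W_n$ as a homotopy retract.
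Let $g_n$ be the composite $Y_n\to W_n\to N$. The morphism $C_*(W_n)\to C_*(N)$ factors in $\D(A)$ through
\begin{equation}\label{eq:PD}
C_*(Y_n)\cong\Sigma^{\dim Y_n}C^*(Y_n).
\end{equation}

We define $M$ by attaching $Y_n\times S^{n+1}$ to $N$ along $g_n:Y_n\times *\to N$, for all $n\geq1$.
This adds only cells of dimension at least two, finitely many in each dimension. So $M$ is simply-connected and of finite type.

\begin{lem}\label{lem:retract}
For each $n$, the module $\Sigma^{-n}C^*(Y_n)$ is a retract of $X=C^*(L_NM)$ in $\D(A)$.
\end{lem}

\begin{proof}
The maps $Y_n\times S^{n+1}\to Y_n\to N$ define a retraction $M\to N$. Factor it into a homotopy equivalence $M\hookrightarrow M'$
and a fibration $r:M'\to N$. Then $X\cong C^*(L_NM')$. Let $V\subset L_NM'$ consist of the loops which lie in a single fibre of $r$.
Concatenation defines a map $V\times_NLN\to L_NM'$ of fibrations over $N$. On the fibres over $x$ it is
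$$
\Omega(r^{-1}(x))\times\Omega N\longrightarrow\Omega M',
$$
which is a weak equivalence because $r$ has the section $N\subset M'$. Since $V$ is a retract of $V\times_NLN$ over $N$,
we conclude that $C^*(V)$ is a retract of $X$.

Write $Y=Y_n$ and $S^{n+1}=S^n\wedge S^1$. Let $j:Y\times S^n\to V$ send $(y,u)$ to the loop $t\mapsto(y,u\wedge t)$.
We have a commutative square of pairs of spaces over $N$
$$
\xymatrix@C35pt@R16pt{
Y\times S^n\times(S^1,*)\ar[r]^-{j\times1}\ar[d]&V\times(S^1,*)\ar[d]^{ev}\\
Y\times(S^{n+1},*)\ar[r]&(M',N).}
$$
Take relative cochains. By excision, the bottom arrow induces a split epimorphism onto $\Sigma^{-n-1}C^*(Y)$.
By the K\"unneth theorem, the left arrow induces a split monomorphism.
Hence the identity of $\Sigma^{-n-1}C^*(Y)$ factors through $\Sigma^{-1}C^*(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm (3)}]
If $f$ is proper, the required map is given by (1). For the converse, let $A'$, $\Gamma'$ and $\nu'$ belong to $N'$, and let
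$\varepsilon:A\to\K$ and $\varepsilon':A'\to\K$ be the augmentations. By \eqref{eq:HH} and Proposition \ref{prop:sharp}, the two maps to
$H_*(\Omega M)$ are
$$
\Ext_A^*(X,\Gamma)\xrightarrow{(\varepsilon\nu)_*}\Ext_A^*(X,\K)\xleftarrow{(\varepsilon'\nu')_*}\Ext_A^*(X,\Gamma').
$$
Suppose that there is a linear map over $H_*(\Omega M)$. Then the image of the first map is contained in that of the second.
Form an exact triangle
$$\Gamma'\xrightarrow{\varepsilon'\nu'}\K\xrightarrow{\ \zeta\ }Z\longrightarrow\Sigma\Gamma'$$
in $\D(A)$, and put $o=\zeta\varepsilon\nu\in[\Gamma,Z]$. The inclusion of images says that $o$ vanishes on every morphism from a shift of
$X$ to $\Gamma$. By Lemma \ref{lem:retract} and \eqref{eq:PD}, it vanishes on $\Sigma^{-d}C_*(Y_n)$, and hence on
$\Sigma^{-d}C_*(W_n)$, for all $n$.

The cohomology of $Z$ is of finite type. Therefore \eqref{eq:dual} and \eqref{eq:colim} give
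$$
[\Gamma,Z]\cong H^0(\Gamma\otimes_AZ^\vee)^\vee\cong
\lim_n H^0(\Sigma^{-d}C_*(W_n)\otimes_AZ^\vee)^\vee\cong\lim_n\,[\Sigma^{-d}C_*(W_n),Z].
$$
Thus $o=0$, and there is a morphism $\phi:\Gamma\to\Gamma'$ in $\D(A)$ with
$\varepsilon'\nu'\phi=\varepsilon\nu=\varepsilon'f^*\nu$. By Lemma \ref{lem:nu} (iii), the map
$\varepsilon'_*:[\Gamma,A']\to[\Gamma,\K]$ is identified with the bijection $H^0(N')\to\K$.
It follows that $\nu'\phi=f^*\nu$, and $f$ is proper by Proposition \ref{prop:sharp}.
\end{proof}

\section{A local cohomology version of the EMSS}

We first explain why a second spectral sequence is needed.

\begin{rem}\label{rem:zero}
The image of $H(\nu):H^*(\Gamma)\to H^*(N)$ is an ideal which is bounded above. If $H^*(N)$ contains a homogeneous non-zero-divisor of
positive degree, this ideal is zero. By \eqref{eq:mu}, the product then vanishes on $\bE_2^{*,*}$, and so on every later term of the EMSS.
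\end{rem}

The remedy is to filter $\Gamma$ as well, by means of Lemma \ref{lem:Cech}.

\begin{proof}[Proof of Theorem \ref{thm:local}]
(1) Put $H=H^*(N)$ and choose an admissible sequence $z$. Apply Lemma \ref{lem:ss} to the cube $\check C(z;A)$ and to the identity of
its initial vertex $A$. The $E_2$-term is $HH^{*,*}(H^*(M);\check C(z;H))$ with the stated product.
By Lemma \ref{lem:Cech} and Proposition \ref{prop:cup}, the target is the algebra $\bH_{-*}(L_NM)$.
The construction is natural in $M$. For a Poincar\'e duality space we may take $z$ empty, and we obtain the EMSS.

Let $w$ be another admissible sequence. We regard $\check C(z;A)$ as a larger cube by adding zero vertices.
The projections onto faces
$$
\check C(z;A)\longleftarrow\check C(z,w;A)\longrightarrow\check C(w;A)
$$
are then morphisms of cubes. They induce quasi-isomorphisms of the \v Cech complexes of $H$, and hence isomorphisms of spectral
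sequences from the $E_2$-term on. Next, let $f:N_1\to N_2$ be proper and let $z$ be admissible for $N_2$.
Then $f^*z$ is admissible for $N_1$ by Theorem \ref{thm:proper}, and the morphism of cubes
$\check C(z;A_2)\to\check C(f^*z;A_1)$ induces a morphism of spectral sequences.

On the $E_2$-terms, all these morphisms come from module maps which commute with the projections $\pi$. So they are multiplicative.
By the universal property of local cohomology, there is only one morphism
$R\Gamma_\m H^*(N_2)\to R\Gamma_\m H^*(N_1)$ over $H^*(f)$ in the derived category of graded $H^*(N_2)$-modules.
Hence the morphisms of spectral sequences are independent of the choices and respect composition.
On the targets they are the maps $f^\sharp_*$, by the uniqueness in Proposition \ref{prop:sharp}.

(2) Take for $z$ a homogeneous system of parameters of even degrees. It has length $c$, and the cohomology of $\check C(z;H)$ is concentrated
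in the last position. Put $T=T(z;A)$. The inclusion of the last vertex of the cube into $T$ therefore induces a quasi-isomorphism from
$\check C(z;H)$ to the module $H^{*+c}(T)$, placed in position $c$.

The complex \eqref{eq:complex} carries the filtration $\widetilde F$ by $i+|S|$ and the filtration $F$ by $i$.
Since $T\cong\Gamma$, the second one defines the EMSS. We have $\widetilde F^p\subset F^{p-c}$, so the identity induces a morphism
$\tE_r^{p,q}\to\bE_r^{p-c,q+c}$. On the $E_1$-terms it is induced by the quasi-isomorphism above. Thus it is an isomorphism for $r\geq2$.
Both filtrations of the loop homology are finite in each degree, so $\widetilde F^p=F^{p-c}$ there. Consequently
$$
F^p\cdot F^{p'}=\widetilde F^{p+c}\cdot\widetilde F^{p'+c}\subset\widetilde F^{p+p'+2c}=F^{p+p'+c}.
$$
This completes the proof.
\end{proof}

\section{Computational examples}

We first describe proper maps between the standard Gorenstein spaces.

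\begin{prop}
{\em (i)} Let $\varphi:G_1\to G_2$ be a homomorphism of compact connected Lie groups. Then $B\varphi$ is proper if and only if the
kernel of $\varphi$ is finite and its order is invertible in $\K$.

{\em (ii)} Let $G$ be a compact connected Lie group. Every equivariant map between simply-connected closed $G$-manifolds induces a
proper map of the Borel constructions.
\end{prop}

\begin{proof}
For a closed subgroup $C$ of a compact Lie group $G$, the algebra $H^*(BG)$ is finitely generated and $H^*(BC)$ is a finite module over it;
see \cite[Section 2]{Quillen}. We use condition (e) of Theorem \ref{thm:proper}.
If the kernel is as stated, then $H^*(BG_1)\cong H^*(B(\varphi(G_1)))$, which is finite over $H^*(BG_2)$.
Otherwise the kernel contains a subgroup $C$ which is a circle or is cyclic of order $\operatorname{ch}(\K)$.
Then $H^*(BC)$ is infinite dimensional and finite over $H^*(BG_1)$, while $H^{>0}(BG_2)$ acts trivially on it. So (e) fails.

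In (ii), both Borel constructions are proper over $BG$ by Lemma \ref{lem:permanence} (iii), and Lemma \ref{lem:permanence} (ii) applies.
\end{proof}

The next example uses the naturality in Theorem \ref{thm:local} to find non-zero loop products.
Let $M=\mathbb{C}P^\infty\vee\mathbb{C}P^\infty$. Up to homotopy, this is the Borel construction of the standard action of
$S^1\times S^1$ on $S^3$. It is a Gorenstein space of dimension one.

\begin{prop}
Over any field, all products vanish in the EMSS converging to $\bH_*(LM)$. Nevertheless there is a class $\tau\in\bH_2(LM)$ such that,
for all $n\geq1$, the power $\tau^n$ has non-zero image in $H_*(\Omega M)$ and lies in $F^{2n-1}$ but not in $F^{2n}$.
\end{prop}

\begin{proof}
We have $H=H^*(M)=\K[x,y]/(xy)$ with $|x|=|y|=2$. The class $z=x+y$ is a non-zero-divisor and $H/(z)$ is finite dimensional.
So $H$ is Cohen-Macaulay of dimension one, and Remark \ref{rem:zero} gives the first assertion.

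Let $U$ be an $H$-module. The resolution of \cite[Theorem 4]{Tate} shows that $HH^{*,*}(H;U)$ is the cohomology of the complex
$$
U\otimes\wedge(u,v)\otimes\K[t],\qquad du=yt,\quad dv=xt,\quad dt=0,
$$
where $u$ and $v$ have bidegree $(1,-2)$ and $t$ has bidegree $(2,-4)$. In filtration degrees $p\geq2$, this cohomology consists of copies of
the Koszul homology of $U$ with respect to $x$ and $y$. For $U=H[z^{-1}]$ it vanishes.
For $U=H$ it has the basis $t^n$ and $xut^n$, $n\geq1$, of bidegrees $(2n,-4n)$ and $(2n+1,-4n)$.
By the long exact sequence of $\check C(z;H)$, the map
$$\pi_*:\tE_2^{p,*}\longrightarrow HH^{p,*}(H;H)$$
is onto for $p=2$ and bijective for $p\geq3$. Choose $\widetilde t\in\tE_2^{2,-4}$ over $t$.
There is no non-zero element of total degree $-1$ with $p\geq4$. Hence $\widetilde t$ is a permanent cycle, and we let
$\tau\in\widetilde F^2\bH_2(LM)$ represent it.

The proper map $*\to M$ induces a multiplicative morphism to the spectral sequence converging to $H_*(\Omega M)$.
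The $E_2$-term of the latter is the Koszul dual algebra
$$\Ext_H^{*,*}(\K,\K)=\K\langle u,v\rangle/(u^2,v^2).$$
It lies on the line $q=-2p$, so this spectral sequence collapses. The image of $\widetilde t$ is non-zero, because the complex above has
zero differential for $U=\K$. Write this image as $\lambda uv+\lambda'vu$. Its $n$th power $\lambda^n(uv)^n+(\lambda')^n(vu)^n$ is non-zero.
Thus $\tau^n$ has non-zero image in $H_*(\Omega M)$, and it lies in $\widetilde F^{2n}$ but not in $\widetilde F^{2n+1}$.
Since $\widetilde F^p=F^{p-1}$, the result follows.
\end{proof}

In particular $F^1\cdot F^1\not\subset F^4$ for this space, so the estimate in Theorem \ref{thm:local} (2) is attained.
We end with a comment on the definition of a proper map.

\begin{rem}
Without finite generation, properness is not equivalent to condition (e) of Theorem \ref{thm:proper}.
Let $\K=\Q$, and let $N$ be the rational space with Sullivan model $\wedge(x,y,w)$, where $|x|=2$, $|y|=3$, $dx=dy=0$ and $dw=xy$.
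Let $f:K(\Q,4)\to N$ be the inclusion of the fibre of $N\to K(\Q,2)\times K(\Q,3)$.
Both spaces are Gorenstein by \cite[Proposition 3.4]{FHT}. The classes $x^i$ and $yw^j$ form a basis of $H^*(N)$.
So $H^*(f)$ is zero in positive degrees, and (e) fails.

On the other hand, a relative model of $f$ is $\wedge(x,y,w,\bar x,\bar y)$ with $d\bar x=x$ and $d\bar y=y$.
The fundamental class of $K(\Q,4)$ is represented by $w-\bar xy$, which restricts to zero on $F_f$.
Hence $F_f\to K(\Q,4)$ is null-homotopic, $C^*(F_f)$ is a sum of shifts of $\Q$, and $f$ is proper.
Thus Theorem \ref{thm:main} also applies to some maps which are not finite in cohomology.
\end{rem}

\end{document}
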